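\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Relative $K$-stability of toric Fano manifolds]{A sharp criterion for relative $K$-stability of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

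\begin{abstract}
We study the relative $K$-stability of toric Fano manifolds through the Mabuchi constant, the maximum of the potential of the extremal vector field. Stability was known when this constant is at most $1$. We prove that, in every dimension, a toric Fano manifold with Mabuchi constant at most $3$ is uniformly relatively $K$-stable, and hence has an extremal metric in its first Chern class. As an application, all $18$ toric Fano threefolds have such a metric; this settles the five cases left open by Yotsutani and Zhou. Finally, we show that the constant $3$ is optimal: for every $\e>0$ there is a relatively $K$-unstable toric Fano manifold with Mabuchi constant less than $3+\e$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Yau--Tian--Donaldson conjecture relates canonical K\"ahler metrics on a polarized manifold to algebro-geometric stability. For Calabi's extremal metrics the relevant notion is relative $K$-stability, due to Sz\'ekelyhidi \cite{Sz07}. On toric manifolds a uniform version of the conjecture is now a theorem. It remains difficult to decide whether a given toric manifold is stable, because one has to test every convex function on its moment polytope. This paper addresses that problem for toric Fano manifolds.

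Let $X_\D$ be an $n$-dimensional toric Fano manifold, always polarized by $-K_{X_\D}$. Its moment polytope is
\begin{equation}\label{eq:polytope}
\D=\{x\in\R^n : \la l_i,x\ra\leq 1,\ i=1,\dots,d\},
\end{equation}
with $l_i\in\Z^n$ primitive. By Donaldson \cite{D02} and Zhou--Zhu \cite{ZZ08}, the relative Futaki invariant of a toric degeneration is computed by the functional
\begin{equation}\label{eq:L}
\cL_\D(u)=\int_{\p\D}u\,d\sigma-\int_\D(n+\theta_\D)u\,dx .
\end{equation}
Here $d\sigma$ is $|l_i|^{-1}$ times Euclidean measure on the $i$-th facet, and $\theta_\D$ is the unique affine function for which $\cL_\D$ vanishes on affine functions. It is the potential of the extremal vector field of \cite{FM95}. The number
\[
M_\D=\max_\D\theta_\D
\]
is called the \emph{Mabuchi constant}. These definitions make sense for any polytope \eqref{eq:polytope} with real $l_i$, in particular for toric Fano orbifolds. A convex function $u$ is \emph{normalized} if $u\geq u(0)=0$.

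\begin{definition}
We call $\D$, or $X_\D$, \emph{uniformly relatively $K$-stable} if there is $\delta>0$ such that
\begin{equation}\label{eq:uniform}
\cL_\D(u)\geq\delta\int_{\p\D}u\,d\sigma
\end{equation}
for all normalized piecewise linear convex $u$. We call it \emph{relatively $K$-unstable} if $\cL_\D(u)<0$ for some piecewise linear convex $u$.
\end{definition}

A toric Fano manifold has an extremal metric in $2\pi c_1(X_\D)$ if and only if it is uniformly relatively $K$-stable. We refer to \cite[Theorems 1.0.1 and 1.0.2]{NS21} for this statement, whose existence part rests on \cite{ZZ08,CC21,He19}. Uniform stability also implies \emph{relative strong $K$-stability in the toric sense} \cite{YZ19}. This means that $\cL_\D(u)>0$ for every non-affine convex function $u$ which is defined on the interior and the open facets of $\D$ and is integrable over $\p\D$. The following question is due to Mabuchi.

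\begin{problem}\label{prob}
Is every toric Fano manifold relatively $K$-stable?
\end{problem}

The known sufficient condition is
\begin{equation}\label{eq:old}
M_\D\leq 1 .
\end{equation}
It was found by Zhou--Zhu \cite{ZZ08}, and it is the stability half of the criterion of Yotsutani--Zhou \cite[Theorem 1.4]{YZ19}. Nitta--Saito \cite{NS21} showed that it gives uniform stability, and Delcroix--Jubert \cite{DJ22} extended it to weighted polytopes. By Yao \cite{Yao}, \eqref{eq:old} is equivalent to relative Ding semistability, so Ding stability gives no information beyond it.

Twelve of the $18$ toric Fano threefolds satisfy \eqref{eq:old}. One more, $\mathcal B_1$, has an explicit extremal metric \cite{ACGT08}. The other five, $\mathcal C_2$, $\mathcal D_1$, $\mathcal D_2$, $\mathcal E_1$ and $\mathcal E_2$, were left undecided in \cite{YZ23,NSY23}. In the negative direction, Hwang--Sato--Yotsutani \cite{HSY24} reported an unstable example of dimension $10$, based on a computer calculation; see Remark \ref{rem:HSY}.

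Our main result replaces $1$ by $3$ in \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $\D\subset\R^n$ be a convex polytope with $0$ in its interior, and let $b$ be its barycenter.
\begin{enumerate}
\item Every piecewise linear convex function $u$ satisfies
\[
\cL_\D(u)\geq\Big(1-\frac{M_\D}{3}\Big)\int_\D\la x-b,\nabla u\ra\,dx ,
\]
and the integral on the right is nonnegative.
\item If $M_\D\leq3$, then $\D$ is uniformly relatively $K$-stable.
\end{enumerate}
In particular, a toric Fano manifold $X_\D$ with $M_\D\leq 3$ is relatively strongly $K$-stable in the toric sense and has an extremal metric in $2\pi c_1(X_\D)$.
\end{theorem}

Since the Mabuchi constants of toric Fano threefolds are known, we can complete the classification begun in \cite[Theorem 1.5]{YZ19} and corrected in \cite{YZ23}.

\begin{theorem}\label{thm:threefolds}
Every toric Fano threefold is uniformly relatively $K$-stable and has an extremal metric in its first Chern class.
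\end{theorem}

The constant in Theorem \ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $\e>0$.
\begin{enumerate}
\item In each dimension $n\geq3$ there is a relatively $K$-unstable toric Fano orbifold with Mabuchi constant less than $3+\e$.
\item There is a relatively $K$-unstable toric Fano manifold with Mabuchi constant less than $3+\e$. It is a projective space bundle over a product of projective spaces, and it has no extremal metric in its first Chern class.
\end{enumerate}
\end{theorem}

Part (2) also gives a negative answer to Problem \ref{prob} which is independent of \cite{HSY24} and uses no computer. We do not estimate the dimension of these manifolds.

We outline the proof of Theorem \ref{thm:main}. The argument for \eqref{eq:old} is pointwise and needs $1-\theta_\D\geq0$. We instead minimize a perturbation of $\cL_\D$ over a constrained class of convex functions, and decompose $\D$ into convex cones determined by the minimizer. Decomposing a polytope along an extremal convex function is an idea of Donaldson \cite{D02} and Sz\'ekelyhidi \cite{Sz08}. Our cones may have any dimension, but they carry log-concave measures. On each cone the first variation bounds an average of $\theta_\D$. A reverse H\"older inequality with constant $2/3$, applied to $3-\theta_\D\geq0$, then shows that the minimum is nonnegative.

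Section \ref{sec:prelim} collects the facts on polytopes and log-concave measures that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:stability}. Section \ref{sec:examples} treats the threefolds and constructs the unstable examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{The functional $\cL_\D$}

Let $\D$ be a polytope \eqref{eq:polytope}. We use the polar coordinates $x=ry$, with $0<r\leq1$ and $y\in\p\D$, in which $dx=r^{n-1}dr\,d\sigma(y)$. Formula \eqref{eq:L} defines $\cL_\D$ on all bounded Borel functions. If $u$ is also Lipschitz on each ray, integration by parts in $r$ gives
\begin{equation}\label{eq:L2}
\cL_\D(u)=\int_\D\big(r\p_ru-\theta_\D u\big)\,dx .
\end{equation}
For Lipschitz $u$ we have $r\p_ru=\la x,\nabla u\ra$ almost everywhere. Hence $\theta_\D$ is determined by
\begin{equation}\label{eq:theta}
\int_\D\theta_\D\,dx=0,\qquad \int_\D(1-\theta_\D)\,x\,dx=0 .
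\end{equation}
In particular $M_\D\geq0$, and $M_\D$ is invariant under $\mathrm{GL}(n,\R)$.

Let $\cC$ be the set of continuous convex functions on $\D$. Each $u\in\cC$ is a uniform limit of rational piecewise linear convex functions, which may be taken normalized if $u$ is. So stability and instability can be tested on $\cC$. A normalized $u$ satisfies $u(ry)\leq ru(y)$, and therefore
\begin{equation}\label{eq:trace}
(n+1)\int_\D u\,dx\leq\int_{\p\D}u\,d\sigma .
\end{equation}

\subsection{Log-concave measures}

A finite Borel measure $\mu$ on $\R^n$ is \emph{log-concave} if
\begin{equation}\label{eq:logconcave}
\mu\big((1-t)B_0+tB_1\big)\geq\mu(B_0)^{1-t}\mu(B_1)^t
\end{equation}
for all compact sets $B_0,B_1$ and all $0<t<1$. By Borell \cite{Bo75}, this holds exactly when $\mu$ has a log-concave density on an affine subspace. The property is thus preserved by restriction to a convex set, and by multiplication by an affine function which is positive on the support.

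We use the localization theorem of Lov\'asz--Simonovits \cite{LS93} in the form given by Fradelizi--Gu\'edon \cite{FG04}: \emph{let $\varphi,\psi$ be continuous functions on a compact convex set $U$. If some log-concave probability measure on $U$ satisfies $\int\varphi\geq0$ and $\int\psi>0$, then so does one which is either a Dirac mass or has a log-affine density on a segment in $U$.}

For Lebesgue measure on an interval, the next inequality is classical; see \cite{Bar69}.

\begin{lemma}\label{lem:holder}
Let $\mu$ be a log-concave probability measure concentrated on a bounded convex Borel set $U$. Let $f\geq0$ be bounded and concave on $U$, and let $g\geq0$ be affine on $U$. Then
\begin{equation}\label{eq:holder}
\int fg\,d\mu\geq\frac23\int f\,d\mu\int g\,d\mu .
\end{equation}
If $f$ is also affine and the two sides are equal and positive, then $g+\kappa f$ is constant on the support of $\mu$ for some $\kappa>0$.
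\end{lemma}

\begin{proof}
The set $U$ contains the relative interior of the support of $\mu$. Exhausting that interior by compact convex sets, we may assume for \eqref{eq:holder} that $U$ is compact and $f$ is continuous. Put $\bar g=\int g\,d\mu$, $\varphi=g-\bar g$ and $\psi=f(\frac23\bar g-g)$. By localization, if \eqref{eq:holder} fails for $\mu$, it fails for a Dirac mass or for a log-affine measure on a segment. The first case is impossible.

So let $\mu$ have density proportional to $e^{\lambda x}$ on $[-1,1]$. The function $g$ is a nonnegative combination of $1+x$ and $1-x$, and by symmetry we may take $g=1+x$. Choose $c\geq 0$ so that $f-c(1-x)$ has mean zero. Since $f/(1-x)$ is nondecreasing, $f-c(1-x)$ is first nonpositive and then nonnegative. Its integral against the increasing function $g$ is therefore nonnegative, and we may take $f=1-x$.

For $\lambda=0$ there is equality. For $\lambda\neq0$, the mean of $x$ is $m=\coth\lambda-1/\lambda$ and the mean of $1-x^2$ is $2m/\lambda$. We need $3m/\lambda+m^2-1\geq0$. After multiplication by $\lambda^2\sinh^2\lambda$, the left side becomes
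\[
\lambda\sinh\lambda\cosh\lambda-2\sinh^2\lambda+\lambda^2=\sum_{j\geq3}\frac{j-2}{2}\,\frac{(2\lambda)^{2j}}{(2j)!}\geq0 .
\]
This proves \eqref{eq:holder}.

In the equality case, scale $f$ and $g$ to have mean $1$. Let $\psi$ now be any affine function of mean zero. For small $|t|$ we can apply \eqref{eq:holder} to $(1+t\psi)\mu$, and get
\[
2+3t\int fg\psi\,d\mu-2\Big(1+t\int f\psi\,d\mu\Big)\Big(1+t\int g\psi\,d\mu\Big)\geq0 .
\]
Equality holds at $t=0$, so the coefficient of $t^2$ is nonnegative. Thus the linear forms $\psi\mapsto\int f\psi\,d\mu$ and $\psi\mapsto\int g\psi\,d\mu$ have nonpositive product. Neither is zero, because $\int(f-1)(g-1)\,d\mu=-\frac13$. Hence there is $\kappa>0$ with $\int(g+\kappa f)\psi\,d\mu=0$ for all $\psi$. Taking $\psi=g+\kappa f-1-\kappa$ completes the proof.
\end{proof}

\subsection{Decomposition into cones}\label{sec:cones}

Let $k:\R^n\to\R$ be \emph{sublinear}, that is, convex and positively homogeneous of degree one. Let $\Lambda=\p k(0)$ be its subdifferential at the origin. For $\xi\in\Lambda$ and for nonempty compact $Z\subset\Lambda$, put
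\[
C_\xi=\{x:k(x)=\la\xi,x\ra\},\qquad k_Z(x)=\max_{\xi\in Z}\la\xi,x\ra .
\]
Then $C_\xi$ is a closed convex cone and $k_Z\leq k$. At a point where $k$ is differentiable, $k_Z=k$ if and only if $\nabla k\in Z$. The other points form a cone which is null for both $dx$ and $d\sigma$.

Let $\nu$ be the image of $\sigma/n$ under $\nabla k$. Disintegrate $\sigma/n=\int\sigma_\xi\,d\nu(\xi)$, where $\sigma_\xi$ is a probability measure on $\p\D\cap\{\nabla k=\xi\}$. Since $\nabla k$ is constant on rays,
\begin{equation}\label{eq:disint}
dx|_\D=\int_\Lambda\mu_\xi\,d\nu(\xi),\qquad d\mu_\xi=nr^{n-1}dr\,d\sigma_\xi(y),
\end{equation}
is the disintegration of Lebesgue measure along $\nabla k$. The support of the probability measure $\mu_\xi$ lies in $\D\cap C_\xi$ and contains $0$.

Caravenna--Daneri \cite{CD10} proved that conditional measures on the faces of a convex function are absolutely continuous. We need them to be log-concave; see Ciosmak \cite{Ci19} for a related statement on the leaves of Lipschitz maps. The proof below averages two optimal transports with a common target, as in the generalized geodesics of \cite{AGS05}.

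\begin{lemma}\label{lem:cones}
For $\nu$-almost every $\xi$, the measure $\mu_\xi$ is log-concave.
\end{lemma}

\begin{proof}
Fix compact sets $B_0,B_1\subset\D$, numbers $a_0,a_1>0$ and $0<t<1$. Put $B=(1-t)B_0+tB_1$ and $a=a_0^{1-t}a_1^t$. Let $Z\subset\Lambda$ be a compact set with $\nu(Z)>0$ on which $\mu_\xi(B_j)\geq a_j$ for $j=0,1$. We claim that
\begin{equation}\label{eq:claim}
\int_Z\mu_\xi(B)\,d\nu(\xi)\geq a\,\nu(Z).
\end{equation}

The measure
\[
\lambda_j=\int_Z\frac{\mu_\xi|_{B_j}}{\mu_\xi(B_j)}\,d\nu(\xi)
\]
is concentrated on $B_j$, is at most $a_j^{-1}dx$, and has image $\nu|_Z$ under $\nabla k$. Given $\eta>0$, partition $Z$ into finitely many Borel sets $Z_i$, with points $\xi_i\in Z_i$, so that $|\la\xi-\xi_i,x\ra|\leq\eta^2$ for $\xi\in Z_i$ and $x\in\D$. The map $T$ which equals $\xi_i$ on $\{\nabla k\in Z_i\}$ sends $\lambda_j$ to $\sum_i\nu(Z_i)\delta_{\xi_i}$, and
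\begin{equation}\label{eq:cost}
\int\big(k(x)-\la T(x),x\ra\big)\,d\lambda_j\leq\eta^2\nu(Z).
\end{equation}
By Brenier's theorem \cite{Br91}, among all maps with this image measure, $\int\la T(x),x\ra\,d\lambda_j$ is maximized by the gradient of a convex function. As the target is finite, that function can be taken of the form $\max_i(\la\xi_i,x\ra-c_{ij})$, where $i$ runs over the indices with $\nu(Z_i)>0$. Its gradient satisfies \eqref{eq:cost} too.

Let $P_{ij}$ be the open set where the $i$-th term of this maximum is strictly the largest, so that $\lambda_j(P_{ij})=\nu(Z_i)$. Put
\[
G_{ij}=\{x\in B_j\cap P_{ij}:k(x)-\la\xi_i,x\ra\leq\eta\},\qquad G_i=(1-t)G_{i0}+tG_{i1}.
\]
These sets are $\sigma$-compact. The integrand in \eqref{eq:cost} is nonnegative, so Markov's inequality gives
\[
\sum_i\big(\nu(Z_i)-\lambda_j(G_{ij})\big)\leq\eta\,\nu(Z),\qquad j=0,1.
\]
The sets $G_i$ are disjoint, because on $G_i$ the $i$-th of the functions $\la\xi_i,x\ra-(1-t)c_{i0}-tc_{i1}$ is strictly the largest. By convexity of $k$, they lie in $B\cap\{k-k_Z\leq\eta\}$. The Brunn--Minkowski inequality now gives
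\begin{align*}
\Vol\big(B\cap\{k-k_Z\leq\eta\}\big)&\geq\sum_i\Vol(G_{i0})^{1-t}\Vol(G_{i1})^t\\
&\geq a\sum_i\min_{j}\lambda_j(G_{ij})\geq a(1-2\eta)\nu(Z).
\end{align*}
As $\eta\to0$, the left side tends to $\Vol(B\cap\{\nabla k\in Z\})$, which is the left side of \eqref{eq:claim}. The claim follows.

Letting $a_0,a_1$ run over the positive rationals and using the inner regularity of $\nu$, we see that almost every $\mu_\xi$ satisfies \eqref{eq:logconcave} for the given $B_0,B_1,t$. One null set serves for all rational $t$ and all $B_j$ which are intersections of $\D$ with finite unions of closed dyadic cubes. Decreasing intersections give all compact $B_j$. Finally, the left side of \eqref{eq:logconcave} is upper semicontinuous in $t$, which gives all $t$.
\end{proof}

\section{Relative $K$-stability of toric Fano manifolds}\label{sec:stability}

In this section we write $\theta=\theta_\D$ and $\cL=\cL_\D$. The main step is to show that semistability improves to uniform stability when $\theta\leq3$. A continuity argument then removes the semistability assumption.

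\begin{proposition}\label{prop:key}
Suppose that $\theta\leq3$ on $\D$ and that $\cL\geq0$ on $\cC$. Then there is $\delta>0$ such that \eqref{eq:uniform} holds for all normalized $u\in\cC$.
\end{proposition}

\subsection{Sublinear functions}

\begin{lemma}\label{lem:sublinear}
Under the assumptions of Proposition \ref{prop:key}, there is $c>0$ such that $\cL(k)\geq2c\max_\D k$ for every sublinear function $k\geq0$.
\end{lemma}

\begin{proof}
The sublinear functions $k\geq0$ with $\max_\D k=1$ are uniformly Lipschitz and form a compact set. It suffices to show that none of them has $\cL(k)=0$.

Suppose that one does. It is not linear, so it has two different subgradients $\xi_1,\xi_2$ at $0$. After subtracting $\frac12\la\xi_1+\xi_2,x\ra$, we have $\cL(k)=0$ and $k\geq\frac12|\la\xi_1-\xi_2,x\ra|$. In particular $k>0$ almost everywhere. We apply Section \ref{sec:cones} to this $k$.

Let $Z\subset\Lambda$ be compact. As $s\downarrow0$, the functions $(\max\{k,k_Z+s\}-k)/s$ converge boundedly to the indicator function of $\{k=k_Z\}$. The functional $\cL$ is nonnegative on each of them. So \eqref{eq:L2} gives
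\[
0\leq\cL(1_{\{k=k_Z\}})=-\int_Z\Big(\int\theta\,d\mu_\xi\Big)d\nu(\xi).
\]
Hence $\int\theta\,d\mu_\xi\leq0$ for almost every $\xi$. Since $k$ is linear on $C_\xi$, Lemmas \ref{lem:holder} and \ref{lem:cones} give
\begin{equation}\label{eq:sub}
\int(3-\theta)k\,d\mu_\xi\geq\frac23\int(3-\theta)\,d\mu_\xi\int k\,d\mu_\xi\geq2\int k\,d\mu_\xi>0 .
\end{equation}
On the other hand, $\int_\D(3-\theta)k\,dx-2\int_\D k\,dx=\cL(k)=0$ by \eqref{eq:L2}. So the first inequality in \eqref{eq:sub} is an equality for almost every $\xi$.

The support of $\mu_\xi$ contains $0$. By the equality case of Lemma \ref{lem:holder}, $\theta=\theta(0)+\kappa_\xi k$ on this support, with $\kappa_\xi>0$. Therefore $\theta>\theta(0)$ almost everywhere on $\D$. This is impossible, since $\theta$ is affine and $0$ is an interior point.
\end{proof}

\subsection{General convex functions}

Let $\cA$ be the set of normalized $u\in\cC$ such that
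\[
r\longmapsto\frac{u(ry)+1}{r}\quad\text{is nonincreasing on $(0,1]$ for every $y\in\p\D$.}
\]
This set is closed under uniform limits. A normalized piecewise linear convex function has the form $\max_i(\la\xi_i,x\ra-c_i)$ with $c_i\geq0$, and it lies in $\cA$ if all $c_i\leq1$. So every such function has a positive multiple in $\cA$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $c$ be as in Lemma \ref{lem:sublinear}, and put
\[
C_0=\sigma(\p\D)+\int_\D|n+\theta|\,dx,\qquad R=\frac{C_0}{c},\qquad \e=\min\Big\{\frac{c}{\Vol(\D)},\frac1{3R}\Big\}.
\]
We shall prove that
\begin{equation}\label{eq:goal}
\cL^\e(u):=\cL(u)-\e\int_\D u\,dx\geq0\qquad\text{for all }u\in\cA .
\end{equation}
By scaling and approximation, the same inequality then holds for all normalized $u\in\cC$. This is enough, because it gives
\[
\int_{\p\D}u\,d\sigma=\cL(u)+\int_\D(n+\theta)u\,dx\leq\Big(1+\frac{n+3}{\e}\Big)\cL(u).
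\]

\smallskip
\noindent\emph{Step 1. $\cL^\e$ has a minimizer in $\cA$.}
For $u\in\cA$ define $k(ry)=r(u(y)+1)$, where $r\geq0$ and $y\in\p\D$. By the definition of $\cA$,
\[
k(x)=\inf\{\,t(u(x/t)+1):t>0,\ x\in t\D\,\}.
\]
The function $t(u(x/t)+1)$ is jointly convex in $(x,t)$, so $k$ is sublinear. On $\D$ we have $k-1\leq u\leq k$. Lemma \ref{lem:sublinear} therefore gives
\[
\cL^\e(u)\geq\cL(k)-C_0-\e\Vol(\D)\max_\D k\geq c\max_\D k-C_0 .
\]
If $\cL^\e(u)\leq0$, it follows that $\max_\D(u+1)=\max_\D k\leq R$.

Let $\xi$ be a subgradient of such a $u$ at an interior point $x$. For $\lambda>1$ close to $1$ we have
\[
u(x)+(\lambda-1)\la\xi,x\ra\leq u(\lambda x)\leq\lambda(u(x)+1)-1 ,
\]
so $\la\xi,x\ra\leq u(x)+1$. Hence $\la\xi,z\ra\leq u(z)+1\leq R$ for all $z\in\D$, which bounds $|\xi|$. The set $\{u\in\cA:\cL^\e(u)\leq0\}$ is thus compact, and it contains $0$. So a minimizer exists.

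From now on $u$ is a minimizer, and we apply Section \ref{sec:cones} to its function $k$. For $y\in\p\D$, let $\rho(y)$ be the least $r\in(0,1]$ with $u(ry)+1=k(ry)$. Then $\rho$ is lower semicontinuous and
\[
\{x\in\D:u(x)+1=k(x)\}=\{ry: y\in\p\D,\ \rho(y)\leq r\leq1\}.
\]
Define
\[
h(ry)=\frac r{\rho(y)},\qquad f=\max\{h-1,0\},\qquad \gamma_\xi=n\int\rho^n\,d\sigma_\xi>0 .
\]
Since $\rho(y)k(y)\geq1$, we have $f\leq h\leq k\leq R$ on $\D$.

\smallskip
\noindent\emph{Step 2. For almost every $\xi$,}
\begin{equation}\label{eq:first}
\int_{\{h>1\}}\theta\,d\mu_\xi\leq\gamma_\xi .
\end{equation}
Let $Z\subset\Lambda$ be compact and $0<s<1$. The function $v_s=\max\{u,k_Z-1+s\}$ lies in $\cA$. Since $k_Z\leq k\leq u+1$, the quotients $(v_s-u)/s$ converge boundedly, as $s\downarrow0$, to the indicator function $\chi$ of $\{u+1=k=k_Z\}$. By minimality,
\begin{align*}
0\leq\cL^\e(\chi)\leq\cL(\chi)&=\int_{\p\D\cap\{\nabla k\in Z\}}\Big(1-\int_{\rho(y)}^1\big(n+\theta(ry)\big)r^{n-1}dr\Big)d\sigma(y)\\
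&=\int_Z\Big(\gamma_\xi-\int_{\{h>1\}}\theta\,d\mu_\xi\Big)d\nu(\xi).
\end{align*}
As $Z$ is arbitrary, \eqref{eq:first} follows.

\smallskip
\noindent\emph{Step 3. We have}
\begin{equation}\label{eq:second}
\cL^\e(u)\geq\int_{\D\cap\{h>1\}}\big(1+(1-\theta-\e)f\big)\,dx .
\end{equation}
For $0\leq s\leq1$ and $x\in\D$ put
\[
u_s(x)=\min_{t\geq1}\ t\big((1+s)u(x/t)+1\big)-1 .
\]
The minimum may be taken over $1\leq t\leq2R$, so $u_s$ is continuous. It is convex by joint convexity in $(x,t)$, and it is normalized. Moreover
\[
\frac{u_s(ry)+1}{r}=\min_{0<r'\leq r}\frac{(1+s)u(r'y)+1}{r'} .
\]
Thus $u_s\in\cA$, $u_0=u$ and $u\leq u_s\leq(1+s)u$.

Fix $x\neq0$. On $\{t>0:x\in t\D\}$, the function $t(u(x/t)+1)$ is convex, and it takes its least value $k(x)$ exactly when $t\leq h(x)$. It is therefore strictly increasing for $t\geq h(x)$. So for $s=0$ the minimum over $t\geq1$ is attained exactly for $1\leq t\leq1+f(x)$. For these $t$ the coefficient of $s$ is $tu(x/t)=u(x)+1-t$. The right derivative of the minimum is the least of these coefficients, so
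\[
\lim_{s\downarrow0}\frac{u_s(x)-u(x)}s=u(x)-f(x).
\]
By minimality and bounded convergence, $\cL^\e(u)\geq\cL^\e(f)$. Now $r\p_rf=1+f$ where $h>1$, and $f=0$ elsewhere. So \eqref{eq:second} follows from \eqref{eq:L2}.

\smallskip
\noindent\emph{Step 4. The right side of \eqref{eq:second} is nonnegative.}
Fix $\xi$ such that $\mu_\xi$ is log-concave and \eqref{eq:first} holds. We first check that $h$ is concave on $C_\xi$. The set $Q=\{z\in\D:u(z)+1=\la\xi,z\ra\}$ is the zero set of a nonnegative convex function, so it is convex. It does not contain $0$. For nonzero $x\in C_\xi$, the number $h(x)$ is the largest $t>0$ with $x/t\in Q$. If $x,x'\in C_\xi$ are nonzero, then $(x+x')/(h(x)+h(x'))\in Q$, and hence $h(x+x')\geq h(x)+h(x')$. As $h$ is homogeneous, it is concave on $C_\xi$.

It follows from \eqref{eq:logconcave} that $t\mapsto\mu_\xi(h>t)$ is log-concave. Put $G=\mu_\xi(h>1)$. If $G=0$, this $\xi$ contributes nothing to \eqref{eq:second}, so assume $G>0$. For $0<t\leq1$, \eqref{eq:disint} gives
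\[
\mu_\xi(h>t)=1-t^n\gamma_\xi/n .
\]
The left derivative of $\log\mu_\xi(h>t)$ at $t=1$ is thus $-\gamma_\xi/G$. By concavity, $\mu_\xi(h>1+s)\leq Ge^{-\gamma_\xi s/G}$ for $s\geq0$. Integrating in $s$, we obtain
\begin{equation}\label{eq:hazard}
\bar f:=\frac1G\int f\,d\mu_\xi\leq\frac G{\gamma_\xi}.
\end{equation}

Apply Lemma \ref{lem:holder} to the restriction of $\mu_\xi/G$ to the convex set $\D\cap C_\xi\cap\{h>1\}$, on which $f$ is concave, with $g=3-\theta$. Together with \eqref{eq:first} and \eqref{eq:hazard}, it gives
\[
\int_{\{h>1\}}(3-\theta)f\,d\mu_\xi\geq\frac23\bar f\,(3G-\gamma_\xi)\geq2\bar fG-\frac23G .
\]
Consequently
\[
\int_{\{h>1\}}\big(1+(1-\theta-\e)f\big)\,d\mu_\xi\geq G-\frac23G-\e RG\geq0 .
\]
Integration with respect to $\nu$ completes Step 4. So the minimum of $\cL^\e$ on $\cA$ is nonnegative, which is \eqref{eq:goal}.
\end{proof}

\subsection{Moving the origin}

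Every interior point of $\D$ can serve as the origin, and each choice gives a boundary measure of Fano type; compare \cite{Le16}. We move this point along the line through the barycenter and $0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=M_\D$ and $p_t=(1-t)b$. Let $d\sigma^t=(1-\la l_i,p_t\ra)\,d\sigma$ on the $i$-th facet, and put
\[
\cL_t(u)=\int_{\p\D}u\,d\sigma^t-\int_\D(n+t\theta)u\,dx .
\]
For Lipschitz $u$, the divergence theorem gives
\[
\cL_t(u)=\int_\D\big(\la x-p_t,\nabla u\ra-t\theta u\big)\,dx.
\]
We have $\cL_t=(1-t)\cL_0+t\cL$, and every $\cL_t$ vanishes on affine functions.

Let $I$ be the interval $\{t\geq0:tM<3\}$. We claim that $p_t$ is an interior point of $\D$ for $t\in I$. Let $f=1-\la l_i,\cdot\ra$. Lemma \ref{lem:holder} with $g=M-\theta$ gives $\int_\D\theta f\,dx\leq\frac M3\int_\D f\,dx$. By \eqref{eq:theta},
\[
\Vol(\D)f(p_t)=\int_\D(1-t\theta)f\,dx\geq\Big(1-\frac{tM}3\Big)\int_\D f\,dx>0,
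\]
which proves the claim. Thus for $t\in I$, the functional $\cL_t$ is the functional \eqref{eq:L} of the translated polytope $\D-p_t$, whose Mabuchi constant is $tM$.

Let $S$ be the set of $t\in I$ with $\cL_t\geq0$ on $\cC$. It is closed in $I$, and it contains $0$ by \eqref{eq:trace} for $\D-b$. Let $t\in S$. By Proposition \ref{prop:key} there is $\delta>0$ such that $\cL_t(u)\geq\delta\int_{\p\D}u\,d\sigma^t$ for all $u\in\cC$ with $u\geq u(p_t)=0$. For such $u$, \eqref{eq:trace} for $\D-p_t$ also gives
\[
|\cL_s(u)-\cL_t(u)|\leq C|s-t|\int_{\p\D}u\,d\sigma^t,
\]
with $C$ independent of $u$ and $s$. Every function in $\cC$ differs from such a $u$ by an affine function. Hence $S$ is open in $I$, and $S=I$.

If $M=0$, then $\theta=0$, $b=0$ and $\cL=\cL_0$. If $M>0$, we let $t\uparrow3/M$ and obtain $\cL_{3/M}\geq0$. In both cases $\cL\geq(1-M/3)\cL_0$ on $\cC$, which proves (1). If $M\leq3$, it follows that $\cL\geq0$ on $\cC$, and Proposition \ref{prop:key} gives (2).

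The extremal metric now exists by \cite[Theorems 1.0.1 and 1.0.2]{NS21}. For strong stability, take $\delta\leq1$ in \eqref{eq:uniform}. Let $u$ be a normalized convex function on the interior and the open facets, integrable over $\p\D$. It is integrable over $\D$ by \eqref{eq:trace}. For $0<s<1$ the function $u(sx)$ lies in $\cC$ and is at most $u$, so
\[
(1-\delta)\int_{\p\D}u\,d\sigma\geq\int_\D(n+\theta)u(sx)\,dx .
\]
Letting $s\uparrow1$ gives \eqref{eq:uniform} for $u$. Hence $\cL(u)>0$ unless $u=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Toric Fano threefolds}

The $18$ toric Fano threefolds were classified in \cite{B81,WW82}. We use the labels and coordinates of \cite{YZ19}.

\begin{proof}[Proof of Theorem \ref{thm:threefolds}]
The potentials and moment polytopes are given in \cite[Tables 2 and 3]{YZ19}, and the Mabuchi constants in \cite[Table 2]{NSY23}. Twelve threefolds have $M_\D<1$. The other six are listed in Table \ref{table}. In every case $M_\D<1.53$, so Theorem \ref{thm:main} applies.
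\end{proof}

\begin{table}[ht]
\caption{The toric Fano threefolds with $M_\D>1$}\label{table}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}
\toprule
Notation & $\theta_\D$ & A maximizing vertex & $M_\D$\\
\midrule
$\mathcal B_1$ & $\frac{-620x_3-240}{349}$ & $(-1,-1,-1)$ & $\frac{380}{349}$\\
$\mathcal C_2$ & $\frac{-7600x_1-17750x_3-4868}{17787}$ & $(-1,-1,-1)$ & $\frac{38}{33}$\\
$\mathcal D_1$ & $\frac{99600x_1-627000x_2-213939}{467581}$ & $(3,-1,-1)$ & $\frac{711861}{467581}$\\
$\mathcal D_2$ & $\frac{219420x_1-318320x_2-62565}{650251}$ & $(2,-1,-1)$ & $\frac{694595}{650251}$\\
$\mathcal E_1$ & $\frac{-17020x_1-17020x_2-6845}{19651}$ & $(-1,-1,-1)$ & $\frac{27195}{19651}$\\
$\mathcal E_2$ & $\frac{-2646160x_1-982960x_2-692905}{2735927}$ & $(-1,-1,-1)$ & $\frac{2936215}{2735927}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
The Mabuchi constants of the $124$ toric Fano fourfolds are also tabulated in \cite{NSY23}, and Theorem \ref{thm:main} applies to each entry not exceeding $3$. We have not gone through those entries, and we do not claim a classification in dimension four.
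\end{remark}

\subsection{Unstable toric Fano orbifolds}

For any convex body $\Omega\subset\R^n$, wherever the origin lies, we define $\theta_\Omega$ by \eqref{eq:theta}, set $M_\Omega=\max_\Omega\theta_\Omega$, and define $\cL_\Omega(u)$ by \eqref{eq:L2}. For a fixed Lipschitz function $u$ on $\R^n$, all three depend continuously on $\Omega$ in the Hausdorff metric.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
For small $\eta>0$, let
\[
\Omega=\{x:0\leq x_1\leq1,\ |x_j|\leq1-\eta x_1\text{ for }j=2,\dots,n\}.
\]
The mean $m$ and the variance $v$ of $x_1$ on $\Omega$ are
\[
m=\frac12-\frac{n-1}{12}\eta+O(\eta^2),\qquad v=\frac1{12}+O(\eta^2).
\]
By symmetry and \eqref{eq:theta}, $\theta_\Omega=m(x_1-m)/v$. We fix $\eta$ so small that
\[
-\theta_\Omega(0)=\frac{m^2}v<3\leq n,\qquad M_\Omega=\frac{m(1-m)}v<3+\e .
\]

For $\tau>0$, let $\Omega_\tau$ be the convex hull of $0$ and $\Omega+\tau e_1$. Its part $\Pi=\Omega_\tau\cap\{x_1\leq\tau\}$ is a pyramid with apex $0$, on which $x_1$ has mean $n\tau/(n+1)$. The potential $\theta_{\Omega_\tau}$ depends only on $x_1$, and tends to $\theta_\Omega$ as $\tau\to0$. For $u=\max\{\tau-x_1,0\}$ we find
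\[
\cL_{\Omega_\tau}(u)=\int_\Pi\big(-x_1-\theta_{\Omega_\tau}u\big)\,dx=\frac{\tau\Vol(\Pi)}{n+1}\big(-n-\theta_\Omega(0)+o(1)\big).
\]
Fix $\tau$ so small that this is negative and $M_{\Omega_\tau}<3+\e$. Both inequalities persist under small perturbations of the body.

A small translation in the direction $-e_1$ puts the origin in the interior. The polytope is then $\{\la a_i,x\ra\leq1\}$, where the $a_i$ are the vertices of its polar. After a further perturbation, any $n+1$ of the $a_i$ are affinely independent, and their first coordinates are nonzero.

There are primitive vectors $l_i\in\Z^n$ with $l_i=Na_i+o(N)$ as $N\to\infty$. Indeed, by the prime number theorem we can take the first coordinate to be a prime up to sign, and then take the second coordinate not divisible by it. For large $N$, the $l_i$ are the vertices of a simplicial polytope with $0$ in its interior. So $\D=\{\la l_i,x\ra\leq1\}$ is simple, and it is the moment polytope of a toric Fano orbifold. The polytopes $N\D$ converge to $\{\la a_i,x\ra\leq1\}$. Since the Mabuchi constant and instability are invariant under scaling, $\D$ has the required properties for large $N$.
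\end{proof}

\subsection{Unstable toric Fano manifolds}

We realize an unstable polytope as a slice of a simplex, and then use a bundle construction to concentrate the volume near that slice. The description of toric bundles by polynomial weights is standard; see \cite{DJ22}.

Let $V=\{x\in\R^d:\sum x_i=0\}$, with lattice $V\cap\Z^d$. The simplex $F=\{x\in V:x_i\leq1\text{ for all }i\}$ is the moment polytope of $\C P^{d-1}$. Take finitely many integral linear forms $w_a$ on $V$, and integers $m_a\geq1$ with $m_a+1+w_a>0$ on $F$. Define
\[
\widehat\D=\Big\{(x,s)\in F\times\prod_a\R^{m_a}:\ s_{aj}\geq-1,\ \ \sum_{j=1}^{m_a}s_{aj}\leq1+w_a(x)\Big\}.
\]
This polytope is combinatorially a product of simplices. It has the form \eqref{eq:polytope}, and the facet normals at each vertex form a block triangular unimodular matrix. So it defines a toric Fano manifold, which is a $\C P^{d-1}$-bundle over $\prod_a\C P^{m_a}$.

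\begin{lemma}\label{lem:bundle}
Let $E$ denote the mean over $F$ with respect to the weight $\prod_a(m_a+1+w_a)^{m_a}$. Then $\theta_{\widehat\D}$ is the affine function $\theta$ of $x$ determined by $E[\theta]=0$ and $E[(1-\theta)x]=0$. For a smooth function $u$ of $x$,
\[
\cL_{\widehat\D}(u)=\Vol(\widehat\D)\,E\big[\la x,\nabla u\ra-\theta u\big].
\]
\end{lemma}

\begin{proof}
The fiber of $\widehat\D$ over $x$ has volume proportional to the weight. Its barycenter has coordinates $s_{aj}=w_a(x)/(m_a+1)$, which are linear in $x$. Hence $\theta$ satisfies all the equations \eqref{eq:theta} for $\widehat\D$. The last formula is \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
By part (1) there is a simple rational polytope $\D=\{y\in\R^3:\la l_i,y\ra\leq1\}$ with $M_\D<3+\e$, and a convex function $u$ on $\R^3$ with $\cL_\D(u)<0$. After mollifying, $u$ is smooth.

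Append to the $l_i$ a large number $J$ of copies of $-J^{-1}\sum_i l_i$. We get rational vectors $l_1,\dots,l_d$ with sum zero, and the new inequalities $\la l_i,y\ra\leq1$ are strict on $\D$. The map $y\mapsto(\la l_i,y\ra)_i$ identifies $\R^3$ with a rational subspace $W\subset V$, and $\D$ with $F\cap W$. Choose linear coordinates $(y,z)$ on $V$, where $y$ is a projection onto $W$, and $z_1,\dots,z_q$ are integral linear forms with common kernel $W$.

For a polynomial $\varphi(y)$, let $\Phi_\varphi(z)$ be its integral over the slice $\{y:(y,z)\in F\}$. For small $z$, this slice is obtained from $\D$ by small parallel displacements of the facets. As $\D$ is simple, the vertices move affinely in $z$, and $\Phi_\varphi$ is a polynomial near $z=0$.

Fix an integer $m_0\geq1$ with $|z_j|<m_0+1$ on $F$ for all $j$. Let $v_*$ be a finite product of factors $(m+1\pm z_j)^m$ with $m\geq m_0$, to be chosen below. For each integer $N\geq1$, the weight
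\[
v_*(z)\prod_{j=1}^q\big((m_0+1+z_j)^{m_0}(m_0+1-z_j)^{m_0}\big)^N
\]
comes from a toric Fano manifold as in Lemma \ref{lem:bundle}. Denote its polytope by $\widehat\D_N$, its potential by $\theta_N$, and the mean by $E_N$.

Up to a constant factor the weight is $v_*e^{-N\psi}$, where
\[
\psi(z)=-m_0\sum_j\log\Big(1-\frac{z_j^2}{(m_0+1)^2}\Big).
\]
The function $\psi$ is even. With $c=2m_0/(m_0+1)^2$, it satisfies $\psi\geq c|z|^2/2$ and $\psi=c|z|^2/2+O(|z|^4)$. By Laplace's method, the probability measures defining $E_N$ converge weakly to normalized Lebesgue measure on $\D$, and
\begin{equation}\label{eq:laplace}
NE_N[z_iz_j]\to\frac{\delta_{ij}}c,\qquad NE_N[\varphi(y)z]\to\frac{\nabla(v_*\Phi_\varphi)(0)}{c\,v_*(0)\Phi_1(0)} .
\end{equation}
In the second limit, the constant term of $v_*\Phi_\varphi$ does not contribute because $\psi$ is even.

Write $\theta_N=\alpha_N(y)+\la\beta_N,z\ra$, with $\alpha_N$ affine. By Lemma \ref{lem:bundle}, $(\alpha_N,\beta_N)$ solves the linear system
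\[
E_N[\theta_N]=0,\qquad E_N[(1-\theta_N)y]=0,\qquad NE_N[(1-\theta_N)z]=0 .
\]
By the weak convergence and \eqref{eq:laplace}, its coefficients converge, and the limiting system is
\[
\int_\D\alpha\,dy=0,\qquad\int_\D(1-\alpha)y\,dy=0,\qquad\beta=\frac{\nabla(v_*\Phi_{1-\alpha})(0)}{v_*(0)\Phi_1(0)} .
\]
This system is block triangular and nonsingular, so the solutions converge. Since $\Phi_{1-\theta_\D}(0)=\Phi_1(0)$, we obtain
\[
\alpha_N\to\theta_\D,\qquad\beta_N\to\beta=\nabla\log v_*(0)+\frac{\nabla\Phi_{1-\theta_\D}(0)}{\Phi_1(0)} .
\]

We now choose $v_*$. By the Hahn--Banach theorem, applied with the gauge function of $F$, there is $\beta^*\in\R^q$ such that $\theta_\D(y)+\la\beta^*,z\ra\leq M_\D$ on $F$. A factor $(m+1\pm z_j)^m$ adds $\pm m/(m+1)$ to the $j$-th component of $\nabla\log v_*(0)$. The numbers $m/(m+1)$ with $m\geq m_0$ generate a dense subgroup of $\R$, because their successive differences are nonzero and tend to zero. So we can choose $v_*$ with $\beta$ so close to $\beta^*$ that $\theta_\D(y)+\la\beta,z\ra<3+\e$ on $F$.

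Then $M_{\widehat\D_N}<3+\e$ for large $N$. Regarding $u$ as a convex function of $y$ on $\widehat\D_N$, we also have
\[
\frac{\cL_{\widehat\D_N}(u)}{\Vol(\widehat\D_N)}=E_N\big[\la y,\nabla u\ra-\theta_Nu\big]\longrightarrow\frac{\cL_\D(u)}{\Vol(\D)}<0 .
\]
Thus $X_{\widehat\D_N}$ is relatively $K$-unstable for large $N$. Relative $K$-stability is necessary for the existence of an extremal metric \cite{ZZ08-2}, so there is none in its first Chern class.
\end{proof}

\begin{remark}\label{rem:HSY}
The arXiv version of \cite{HSY24} gives $M_\D\approx2.454$ for its ten-dimensional example. For an unstable manifold this would contradict Theorem \ref{thm:main}. However, the numbers printed there are not consistent with each other. The mean of $(1-\theta_\D)^2$ over $\{\theta_\D\geq1\}$ is reported as $73.70/27.98\approx2.63$, which exceeds $(2.454-1)^2\approx2.11$. The printed potential is also not invariant under $x_3\leftrightarrow x_4$, which is a symmetry of the polytope. Solving \eqref{eq:theta} with the moments listed in that paper, we find
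\[
\theta_\D\approx0.617(x_1+x_2+x_5+x_6)+0.452(x_9+x_{10})-0.560 .
\]
Its value at the vertex $(-1,4,-1,-1,4,-1,-1,-1,1,1)$ is about $4$, so the example lies outside the range of Theorem \ref{thm:main} (2). We make no claim about its stability, and none of our proofs depends on it.
\end{remark}

\end{document}
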